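\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Marstrand's density theorem for convex bodies\\ holds in the plane and fails in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
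\maketitle

\begin{quote}\footnotesize
\textsc{Abstract.} Let $K$ be a convex body with the origin in its interior, not necessarily symmetric. We prove that if a non-trivial planar measure has positive and finite $\alpha$-density along the sets $x+rK$ almost everywhere, then $\alpha$ is an integer. We also prove that this is false in high dimension. For every sufficiently large real $\alpha$ there are a positively curved, nearly symmetric $C^2$ convex body $K$ and a measure $\mu$ with $\mu(x+rK)=r^\alpha$ for all $x\in\supp\mu$ and all $r>0$.

\medskip
\textsc{Keywords:} Marstrand, density, uniform measure, convex body, asymmetric norm.

\textsc{MSC (2020):} 28A75 (primary); 28A80, 52A21 (secondary).
\end{quote}

\section{Introduction}

The density problem, which goes back to Besicovitch, asks what can be said of a Radon measure $\mu$ on $\R^d$ for which
\begin{equation}\label{eq:density}
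\lim_{r\to0}\frac{\mu(x+rK)}{r^\alpha}\quad\text{exists and is positive and finite for $\mu$-a.e.\ }x.
\end{equation}
When $K$ is the Euclidean ball, Marstrand \cite{Mar} proved that $\alpha$ is an integer and Preiss \cite{Pre} proved that $\mu$ is rectifiable. Their arguments use the scalar product. The later proof of Marstrand's theorem by Kirchheim and Preiss \cite{KP}, carried over to the Heisenberg group in \cite{CT}, uses analyticity.

For other shapes $K$, Lorent \cite{Lor} proved Marstrand's theorem for symmetric polytopes in the range $\alpha\le2$, and Wilson \cite{Wil} studied sets of Hausdorff density one for strictly convex norms. The work closest to this paper is that of Del Nin and Merlo \cite{DM}, who proved Marstrand's theorem for every norm in the plane.

All these results assume $K=-K$, although \eqref{eq:density} makes sense for every \emph{convex body}, by which we mean a compact convex set with $0$ in its interior. The natural general statement would be that \eqref{eq:density} forces $\alpha$ to be an integer for every convex body in every dimension. The usual metric counterexamples, the snowflaked lines, do not embed isometrically in finite-dimensional normed spaces \cite{LRW}. We prove the general statement in the plane, which extends the theorem of \cite{DM}, and we disprove it in high dimension.

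\begin{theorem}\label{thm:plane}
Let $K\subset\R^2$ be any convex body and let $\alpha\ge0$. If a non-trivial Radon measure on $\R^2$ satisfies \eqref{eq:density}, then $\alpha$ is an integer.
\end{theorem}

\begin{theorem}\label{thm:counter}
There are absolute constants $\alpha_0$ and $C_0$ with the following property. For every real $\alpha\ge\alpha_0$ there exist $d\le\alpha^{C_0}$, a convex body $K\subset\R^d$ and a non-trivial Radon measure $\mu$ on $\R^d$ such that
\[
\mu(x+rK)=r^\alpha\qquad\text{for every $x\in\supp\mu$ and every $r>0$.}
\]
Moreover, $\partial K$ is of class $C^2$ with positive curvature, and $-K\subset(1+\alpha^{-1/2})K$.
\end{theorem}

\subsection{The strategy in the plane}
As in \cite{DM}, we pass to a uniform measure, show that its nonlinear barycenters vanish, and touch its support with parallelograms. For a norm, the barycenters then prevent the support from resting on a line from one side. This step needs parallel supporting lines at the two ends of a chord of $K$ through the origin, and a general convex body does not provide them.

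We use the barycenters only to show that two \emph{opposite} half-planes cannot both carry a uniform measure. This is enough to produce a uniform measure whose support contains a line and lies on one side of it. We exclude that configuration by a second order inequality, obtained by differentiating the barycenter across the line.

\subsection{The strategy in high dimension}
We take the product of a Cantor measure $\nu$ on $\R^n$, of dimension $\beta=\alpha-k$, with Lebesgue measure on $\R^k$. For $K=\{(w,y):|y|^k\le\varphi(w)\}$ the required identity becomes
\begin{equation}\label{eq:kernel}
\int\varphi\big(t(x'-x)\big)\,d\nu(x')=c\,t^{-\beta}\qquad\text{for }x\in\supp\nu,\ t\ge2 .
\end{equation}
This equation is linear in $\varphi$, and $K$ is convex if $\varphi^{1/k}$ is concave on its support.

At each step the Cantor set branches in many almost orthogonal directions $\xi$. Our first kernel $\varphi_0$ detects, in the vector $x'-x$, the direction $\xi$ in which $x'$ branched away from $x$, and it ignores the direction taken by $x$. This is where symmetry is given up. Near the ray through $x'-x$ the kernel is almost harmonic and is axially symmetric about $\xi$. Its average over $\xi$ is therefore almost harmonic and radial, hence almost constant. As a result $\varphi_0$ solves \eqref{eq:kernel} with relative error about $n^{-2}$, while its concavity is about $n^{-1}$. We then remove the error exactly by a correction which is too small in $C^2$ to affect concavity.

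\subsection{Remarks}
Replacing $K$ by its product with a cube, one sees that Marstrand's theorem for convex bodies fails in every sufficiently large dimension. We do not determine the first dimension in which it fails, nor the smallest exponent. The bodies in Theorem \ref{thm:counter} are not symmetric, so that theorem makes no assertion about norms. It does show that a proof for norms in all dimensions has to use the exact identity $K=-K$: convexity, positive curvature and approximate symmetry are not enough.

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects standard facts. Sections \ref{sec:bary} and \ref{sec:touch} treat barycenters and touching points, and Section \ref{sec:plane} proves Theorem \ref{thm:plane}. Section \ref{sec:cantor} constructs the Cantor set, Section \ref{sec:approx} the approximate kernel and Section \ref{sec:correct} the correction. Theorem \ref{thm:counter} is proved in Section \ref{sec:final}.

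\section{Preliminaries}\label{sec:prelim}

Given a convex body $K$, let $N(z):=\inf\{r>0:z\in rK\}$ be its gauge and let $B(x,r):=x+rK$. The function $N$ is convex, Lipschitz and positively $1$-homogeneous, and $\nabla N$ is continuous on the set where it exists. We write $|\cdot|$ for the Euclidean norm.

\begin{definition}[Uniform measures]
For $\alpha>0$, let $\U$ be the set of Radon measures $\mu$ such that $0\in\supp\mu$ and $\mu(B(x,r))=r^\alpha$ for all $x\in\supp\mu$ and $r>0$. A \emph{tangent measure} of a measure $\mu$ at $x$ is a weak limit of $r_i^{-\alpha}\mu(x+r_i\,\cdot)$ with $r_i\to0$.
\end{definition}

\begin{lemma}\label{lem:tangent}
\begin{enumerate}
\item[(i)] $\U$ is weakly compact, and along a convergent sequence in $\U$ the supports converge in the sense of Kuratowski. In particular each $\mu\in\U$ has, at every point of its support, a tangent measure in $\U$.
\item[(ii)] If a non-trivial Radon measure satisfies \eqref{eq:density}, then $\U\neq\emptyset$.
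\item[(iii)] If $\U\ne\emptyset$, then $1\le\alpha\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euclidean arguments \cite[Chapter 3]{DeL} do not use symmetry, and we recall them. If $x_i\to x$, then $B(x,r-\eps)\subset B(x_i,r)\subset B(x,r+\eps)$ for large $i$. So if $\mu_i\rightharpoonup\mu$ and $\mu_i(B(x_i,r))\to\theta r^\alpha$ for all $r$, then $\mu(B(x,r))=\theta r^\alpha$ for all $r$. This gives (i).

For (ii), take a compact set $S$ of positive measure on which the limit in \eqref{eq:density} is continuous, positive and attained uniformly. Blow up at a $\mu$-density point of $S$. Each point in the support of the tangent measure is a limit of rescaled points of $S$, so a multiple of that measure lies in $\U$.

For (iii), the support of $\mu\in\U$ has Hausdorff dimension $\alpha$, and the Lipschitz function $N$ maps it onto $[0,\infty)$.
\end{proof}

\section{Barycenters}\label{sec:bary}

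In this section and the next, $d=2$ and $1<\alpha<2$. Lines are then null for every $\mu\in\U$. Since $N$ is differentiable outside countably many rays, for every $x$ the gradient $\nabla N(y-x)$ exists for $\mu$-a.e.\ $y$. We freely make linear changes of variables, applied to both $K$ and $\mu$.

\subsection{Vanishing barycenters}
The following is a variant of the barycenter identity of \cite[Section 3]{DM}.

\begin{lemma}\label{lem:bary}
Let $\mu\in\U$ and $x\in\supp\mu$. For every bounded Borel function $\omega$ with bounded support,
\[
\int\omega(N(y-x))\,\nabla N(y-x)\,d\mu(y)=0 .
\]
\end{lemma}

\begin{proof}
It suffices to consider $\omega\in C_c(0,\infty)$. Put $g(r)=\int_r^\infty\omega$. By dominated convergence, $F(x):=\int g(N(y-x))\,d\mu(y)$ is differentiable everywhere, and $\nabla F(x)$ is the integral in the statement. As $F$ is constant on $\supp\mu$, the vector $\nabla F(x)$ is orthogonal to the support of any tangent measure at $x$. That support is not contained in a line.
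\end{proof}

\subsection{A second order inequality}
Set $\gamma(c):=N(c,1)$ and $p(c):=\gamma(c)-c\gamma'(c)$, and let $\Sigma:=\gamma''$, a finite positive measure. Then
\begin{equation}\label{eq:grad}
\nabla N(z)=\big(\gamma'(z_1/z_2),\,p(z_1/z_2)\big)\quad\text{for }z_2>0,\qquad dp=-c\,d\Sigma .
\end{equation}

\begin{lemma}\label{lem:second}
Let $\mu\in\U$ satisfy $\{y_2=0\}\subset\supp\mu\subset\{y_2\ge0\}$. For all non-negative $\eta\in C_c(\R)$ and $\omega\in C^1_c(0,\infty)$,
\begin{equation}\label{eq:second}
\iint\eta(y_1-cy_2)\,c^2\,\omega(y_2\gamma(c))\,d\Sigma(c)\,d\mu(y)\le\int\eta(\xi)\,a(\xi)\,d\xi ,
\end{equation}
where $a(\xi):=-\int\omega'(N(y-\xi e_1))\,(\partial_2N(y-\xi e_1))^2\,d\mu(y)$.
\end{lemma}

\begin{proof}
Suppose that $x=\xi e_1$ and $x'=x+\delta e_j\in\supp\mu$, with $0<\delta<1$ and $j\in\{1,2\}$. Lemma \ref{lem:bary} at $x$ and at $x'$ gives
\begin{align*}
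Q_j(\xi,\delta)&:=\frac1\delta\int\omega(N(y-x))\big(\partial_jN(y-x)-\partial_jN(y-x')\big)\,d\mu(y)\\
&\phantom{:}=\frac1\delta\int\big(\omega(N(y-x'))-\omega(N(y-x))\big)\,\partial_jN(y-x')\,d\mu(y).
\end{align*}
The first integrand is non-negative by convexity. The second expression shows that $Q_j$ is bounded. By dominated convergence it also shows that $Q_2(\xi,\delta)\to a(\xi_0)$ as $(\xi,\delta)\to(\xi_0,0)$ within $\supp\mu$.

Fix $M>0$, and let $\Pi$ be the image of the measure $\one_{|c|\le M}\,\omega(y_2\gamma(c))\,d\Sigma(c)\,d\mu(y)$ under the map $(y,c)\mapsto(y_1-cy_2,c)$. Only heights $y_2$ in a compact subset of $(0,\infty)$ contribute to $\Pi$. For such $y$ and small $\delta$, \eqref{eq:grad} shows that $\partial_jN(y-x)-\partial_jN(y-x')$ equals
\begin{align*}
&\Sigma\{c:\ \xi<y_1-cy_2<\xi+\delta\}&&\text{if }j=1,\\
&\textstyle\int|c|\,\one\{y_1-cy_2\text{ lies strictly between $\xi$ and }\xi-c\delta\}\,d\Sigma(c)&&\text{if }j=2.
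\end{align*}
For the values $|c|\le M$ that occur here we have $\omega(N(y-x))=\omega(y_2\gamma(c))+O(\delta)$.

The case $j=1$ thus gives $\Pi((\xi,\xi+\delta)\times\R)\le C\delta$, so $\Pi$ disintegrates as $d\xi\otimes\pi_\xi$. By Lebesgue's differentiation theorem, for a.e.\ $\xi_0$ the image of $\delta^{-1}\Pi$ under $(\xi,c)\mapsto((\xi-\xi_0)/\delta,c)$ tends weakly to $\mathcal L^1\otimes\pi_{\xi_0}$. Fix such a point $\xi_0$. A tangent measure of $\mu$ at $\xi_0e_1$ is not supported on a line. Hence there are points $(\xi_i,\delta_i)\in\supp\mu$ such that $\delta_i\downarrow0$ and $(\xi_i-\xi_0)/\delta_i$ converges. The case $j=2$ gives
\[
Q_2(\xi_i,\delta_i)\ge\frac1{\delta_i}\int|c|\,\one\{\xi\text{ lies strictly between $\xi_i$ and }\xi_i-c\delta_i\}\,d\Pi(\xi,c)-o(1).
\]
Indeed, the error is at most a constant times the $\mu\otimes\Sigma$ measure of a bounded part of the set $\{|y_1-cy_2-\xi_0|\le C\delta_i\}$, and this tends to zero because lines are $\mu$-null. In the limit, $a(\xi_0)\ge\int c^2\,d\pi_{\xi_0}$. Integrate against $\eta$ and let $M\to\infty$.
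\end{proof}

\begin{proposition}\label{prop:noline}
No $\mu\in\U$ satisfies $\{y_2=0\}\subset\supp\mu\subset\{y_2\ge0\}$.
\end{proposition}

\begin{proof}
Suppose there is one. By \eqref{eq:grad}, the bounded function $p$ increases on $(-\infty,0)$ and decreases on $(0,\infty)$. Replacing $e_2$ by $e_2+se_1$ changes $p(\pm\infty)$ by $\pm sN(\pm e_1)$. So we may assume that $p(+\infty)=p(-\infty)=:p_\infty$, and then $p\ge p_\infty$.

Consider all Radon measures $\mu$ on $\{y_2\ge0\}$ such that $\mu(B(\xi e_1,r))=r^\alpha$ for all $\xi$ and $r$, and which satisfy \eqref{eq:second} and
\begin{equation}\label{eq:first}
\iint\eta(\xi)\,\omega(N(y-\xi e_1))\,\partial_2N(y-\xi e_1)\,d\xi\,d\mu(y)=0
\end{equation}
for all $\eta,\omega$ as in Lemma \ref{lem:second}. They form a non-empty convex set. This set is weakly compact. Indeed, the condition on balls passes to limits and makes the horizontal axis null, while the functions of $y$ integrated in \eqref{eq:second} and \eqref{eq:first} are bounded, have bounded support, and are continuous off that axis.

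The set is preserved by horizontal translations and by the dilations $\mu\mapsto r^{-\alpha}\mu(r\,\cdot)$. Apply the Markov--Kakutani theorem to the translations, and then to the dilations acting on the translation invariant elements. We obtain an element invariant under both, which must be a positive multiple of $y_2^{\alpha-2}dy$. For this measure, the substitution $y_1-\xi=cy_2$ turns \eqref{eq:first} and \eqref{eq:second} into
\begin{equation}\label{eq:two}
\int p\,\gamma^{-\alpha}\,dc=0,\qquad\int c^2\gamma^{1-\alpha}\,d\Sigma\le(\alpha-1)\int p^2\gamma^{-\alpha}\,dc<\infty .
\end{equation}

Now $c\,d\Sigma=-d(p-p_\infty)$ and $(c\gamma^{1-\alpha})'=(2-\alpha)\gamma^{1-\alpha}+(\alpha-1)p\gamma^{-\alpha}$. Integrate by parts on $[-M,M]$ and let $M\to\infty$. The boundary terms tend to zero. Indeed, $|c|\gamma^{1-\alpha}$ is comparable to $|c|^{2-\alpha}$ at infinity, so they are at most $C\int_{|c|\ge M}c^2\gamma^{1-\alpha}\,d\Sigma$. Using the identity in \eqref{eq:two} we find
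\[
\int c^2\gamma^{1-\alpha}\,d\Sigma=(2-\alpha)\int(p-p_\infty)\gamma^{1-\alpha}\,dc+(\alpha-1)\int p^2\gamma^{-\alpha}\,dc .
\]
The inequality in \eqref{eq:two} forces $p=p_\infty$ a.e., and the identity then forces $p_\infty=0$. This is absurd, since $p(c)\to\gamma(0)>0$ as $c\to0$.
\end{proof}

\section{Touching point argument}\label{sec:touch}

We call a closed half-plane with $0$ on its boundary \emph{admissible} if it contains the support of some element of $\U$.

\begin{lemma}\label{lem:opposite}
Two opposite half-planes cannot both be admissible.
\end{lemma}

\begin{proof}
Suppose that $\{y_2\ge0\}$ and $\{y_2\le0\}$ are admissible, and let $\mu\in\U$ be supported in the first. Let $a_\pm$ and $b_\pm$ be the right and left derivatives of $\log N$ in the direction $e_2$ at $\pm e_1$, so that $b_\pm\le a_\pm$. Replacing $e_2$ by $e_2+se_1$ adds $\pm s$ to both $a_\pm$ and $b_\pm$.

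Assume for the moment that $a_++a_-\ge0$, and choose $s$ so that $a_+=a_-\ge0$. Then $N(y_1,\cdot)$ is non-decreasing on $[0,\infty)$. By Lemma \ref{lem:bary} at the origin, $\partial_2N=0$ holds $\mu$-a.e. Convexity and Euler's identity give, for $\mu$-a.e.\ $y$,
\[
N(y)=N(y_1e_1),\qquad \partial_1N(y)=\pm N(\pm e_1)\ \text{ if }\pm y_1>0 .
\]
The first component of Lemma \ref{lem:bary} and the identity $\mu(B(0,r))=r^\alpha$ now yield constants $c_\pm>0$ such that
\begin{equation}\label{eq:slab}
\mu\{0<\pm y_1\le r\}=c_\pm r^\alpha\qquad\text{for all }r>0 .
\end{equation}
Thus both open upper quadrants contain points with $N(y)=N(y_1e_1)$. Consequently this identity holds on $\{0\le y_2\le\eps|y_1|\}$ for some $\eps>0$, and $a_\pm=0$.

It follows that in any case $a_++a_-\le0$. By reflection, $b_++b_-\ge0$. Hence $a_\pm=b_\pm$, and a single choice of $s$ makes all four numbers vanish. The previous paragraph then applies on both sides. We obtain \eqref{eq:slab}, and also $N(z)\ge N(z_1e_1)$ everywhere, with equality on a double cone $\{|z_2|\le\eps|z_1|\}$.

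Fix $x\in\supp\mu$ with $x_1\ne0$, let $R$ be large, and consider the points $y\in\supp\mu$ with $N(y-x)>R$. If $y_2\le x_2$, then $y-x$ is interior to the double cone and $\partial_2N(y-x)=0$. If $y_2>x_2$, then $\partial_2N(y-x)\ge0$. By Lemma \ref{lem:bary} at $x$, almost all these points satisfy $\partial_2N(y-x)=0$, and so $N(y-x)=N((y_1-x_1)e_1)$. Therefore, for large $r$, the ball $B(x,r)$ has the same measure as the slab $\{N((y_1-x_1)e_1)\le r\}$. By \eqref{eq:slab},
\[
r^\alpha=c_+\Big(\frac r{N(e_1)}+x_1\Big)^\alpha+c_-\Big(\frac r{N(-e_1)}-x_1\Big)^\alpha .
\]
In the expansion of the right-hand side at infinity, the coefficient of $r^{\alpha-2}$ is positive. This is a contradiction.
\end{proof}

The use of parallelograms in the next proof is due to \cite[Section 4]{DM}.

\begin{proposition}\label{prop:line}
If $\U\ne\emptyset$, then some element of $\U$ is supported in a half-plane and has the whole boundary line in its support.
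\end{proposition}

\begin{proof}
The inner normals of admissible half-planes form a closed set $\mathcal N\subset\mathbb S^1$, disjoint from $-\mathcal N$. As $\mathbb S^1$ is connected, the complement of $\mathcal N\cup-\mathcal N$ is non-empty, open and symmetric. After a linear change of variables, none of the four half-planes $\{\pm y_1\pm y_2\ge0\}$ is admissible.

Let $E$ be the support of an element of $\U$. It is not the whole plane, since $\alpha<2$. For $x\notin E$, let $\rho(x)$ be the $\ell^1$-distance from $x$ to $E$. Every nearest point is one of the vertices $x\pm\rho(x)e_j$. Otherwise, a tangent measure at that point would make one of the four half-planes admissible.

Up to a translation and a symmetry of the square, we may assume that $0$ is a nearest point to $(0,2h)$ for some $h>0$. Then $0$ is the only nearest point to $(0,h)$. For small $|s|$ the nearest points to $(s,h)$ are thus close to $0$, so they reduce to the bottom vertex $(s,f(s))$, where $f(s):=h-\rho(s,h)$ is Lipschitz. Near the origin, $E$ contains the graph of $f$ and has no point above it. Take a tangent measure at a point of the graph where $f$ is differentiable.
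\end{proof}

\section{Proof of Marstrand's theorem in the plane}\label{sec:plane}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Suppose that $\alpha$ is not an integer. By Lemma \ref{lem:tangent}, $\U\neq\emptyset$ and $1<\alpha<2$. After a rotation, the measure given by Proposition \ref{prop:line} contradicts Proposition \ref{prop:noline}.
\end{proof}

\section{The Cantor set}\label{sec:cantor}

\subsection{Parameters and coding}
Let $A$ be a large absolute constant, to be fixed last, and let $\alpha$ be large in terms of $A$. Put
\[
k:=\lfloor\alpha/2\rfloor,\qquad\beta:=\alpha-k,\qquad n:=\lceil\alpha^A\rceil .
\]
Let $m\in[n^6,2n^6)$ be a power of $2$, let $\lambda:=m^{-1/\beta}$, and let $L$ be the least integer with $q:=\lambda^L\le\alpha^{-2}$. Then
\[
\frac{\log\alpha}\alpha\le1-\lambda\le\log\frac1\lambda\le\alpha^{-2/3},\qquad L\le\alpha,\qquad q\ge\tfrac12\alpha^{-2}.
\]
From now on $a\lesssim b$ means $a\le\alpha^Cb$ with $C$ an absolute constant \emph{independent of $A$}. Such factors are therefore negligible against any fixed positive power of $n$. The constants in $O(\cdot)$ are absolute. Matrices and derivatives are measured in operator norm.

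The \emph{digits} are the $m$ elements of $\mathcal A:=\{0,1\}^{\log_2m}$, and the \emph{letters} are the pairs $e=(l,a)\in(\Z/L\Z)\times\mathcal A$. Let $H:=\R\times\mathbb C\times(\R^{\log_2m})^{\Z/L\Z}$, a real Euclidean space of dimension $\lesssim1$. For $\tau=(t,\zeta,\theta)\in H$ write $\tau^\circ:=t$. Let $a^{(l)}$ denote the digit $a$ placed in the $l$-th slot of the last factor. For an angle $\omega$ to be chosen below, define the linear maps
\[
B_{l,a}(t,\zeta,\theta):=\big(t,\ \ee^{\ii\omega}\zeta,\ \lambda(\theta+t\,a^{(l)})\big).
\]

Let $\Omega$ be the set of triples $x=(l,\zeta,(a_s)_{s\in\Z})$ with $l\in\Z/L\Z$, $|\zeta|=1$ and $a_s\in\mathcal A$. Set
\[
\sigma x:=\big(l+1,\ \ee^{\ii\omega}\zeta,\ (a_{s+1})_s\big),\qquad\theta(x):=\sum_{r\ge1}\lambda^ra_{-r}^{(l-r)},\qquad T(x):=(1,\zeta,\theta(x)).
\]
Then $T(\sigma x)=B_{l,a_0}T(x)$, and $|\theta(x)|^2\le(1-q)^{-2}\sum_{r\ge1}\lambda^{2r}\log_2m\le\alpha$. Consequently the products
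\[
B^s_{l,b}:=B_{l+s-1,b_{s-1}}\cdots B_{l,b_0},\qquad b=(b_s)_{s\ge0},
\]
have norm at most $2\sqrt\alpha$. For $s\le L$ their inverses have norm $\lesssim1$. The coordinate $\theta$ records the past digits, and $\zeta$ will serve to tell a vector from its multiples.

Let $\mathcal H$ be the orthogonal sum of one copy of $H$ for each letter, with inclusions $\iota_e:H\to\mathcal H$. Let $x^b$ be the point $x$ with $(a_s)_{s\ge0}$ replaced by $b$, and put
\[
Y(x):=\sum_{s\ge0}\lambda^s\,\iota_{l+s,a_s}T(\sigma^sx),\qquad Z(x,b):=Y(x^b)-Y(x).
\]
The components of $Z=Z(x,b)$ satisfy $\sum_e|Z_e|\le\alpha^2$. We say that the pair $(x,b)$ is \emph{split} if $b_0\ne a_0$. A letter can recur only after a multiple of $L$ steps, so for split pairs
\begin{equation}\label{eq:lead}
Z_{l,b_0}^\circ=1+O(q),\qquad-1-O(q)\le Z_e^\circ\le\lambda+O(q)\quad\text{for }e\ne(l,b_0).
\end{equation}

\begin{definition}[Cells and types]
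A \emph{cell of depth $R$} is a subset $\cC\subset\Omega$ obtained by prescribing $l$ and the digits $a_s$ for $-L\le s<R$. The \emph{type of depth $R$} of $(x,b)$ is the pair $(\cC,\bb)$, where $\cC$ is the cell containing $x$ and $\bb=(b_0,\dots,b_{R-1})$. The type is \emph{good} if $b_s\ne a_s$ for all $0\le s<R$.
\end{definition}

\subsection{Separation of rays}
We choose $\omega$ by a transversality argument for power series, in the spirit of \cite{Sol}. Let $\mathcal P$ be the set of power series $1+\sum_{j\ge1}\eps_jy^j$ with $\eps_j\in\{0,\pm1\}$.

\begin{lemma}\label{lem:clock}
There is $\vartheta\in[0,2\pi]$ such that, whenever $f,\tilde f\in\mathcal P$ first differ at the coefficient of $y^p$,
\[
\left|\log\frac{|\tilde f(q\ee^{\ii\vartheta})|}{|f(q\ee^{\ii\vartheta})|}-\log\frac{\tilde f(q)}{f(q)}\right|\ge q^{1.1p+2}.
\]
\end{lemma}

\begin{proof}
Write $\log(\tilde f/f)=y^pU(y)$. The function $U$ is holomorphic and bounded by $4$ for $|y|\le1/4$, and $U(0)\in\{\pm1,\pm2\}$. We must bound from below the modulus of
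\[
u(\vartheta):=\operatorname{Re}\big(\ee^{\ii p\vartheta}U(q\ee^{\ii\vartheta})\big)-U(q).
\]
We have $u=U(0)(\cos p\vartheta-1)+O(q)$ and $u''=-p^2(U(0)\cos p\vartheta+O(q))$. For $\eta\le1/10$, the set $\{|u|\le\eta\}$ lies in the $p$ arcs where $\cos p\vartheta\ge1/2$. On these arcs $|u''|\ge p^2/3$, so the set has measure $O(\sqrt\eta)$.

Let $r=\lceil p/10\rceil+1$. The first $r$ coefficients of $f$ and of $(\tilde f-f)/y^p$ determine $u$ up to $O((4q)^r)$, and there are at most $15^r$ choices for them. So the angles for which $|u|\le(4q)^r$ for some pair $f,\tilde f$ with this $p$ have measure $O(15^r(4q)^{r/2})$. The sum over $p\ge1$ is less than $1$, because $q$ is small. Any remaining angle works, since $(4q)^r\ge q^{p/10+2}$.
\end{proof}

We fix $\omega:=\vartheta/L$.

\begin{lemma}\label{lem:sep}
Let $R\ge2L$. Let $(x,b)$ and $(x',b')$ be split pairs with different types of depth $R$, the first of which is good. Then for $t\in[\frac14,\frac34]$ and $t'\in[0,1]$,
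\[
|tZ(x,b)-t'Z(x',b')|\ge\alpha^{-20}\lambda^{1.1R}.
\]
\end{lemma}

\begin{proof}
Write $Z,Z'$ for the two vectors, and suppose that $\eps:=|tZ-t'Z'|$ is smaller than stated. Comparing the largest of the numbers $tZ^\circ_e$ and $t'Z_e'^\circ$ by means of \eqref{eq:lead}, we get $t'=t+O(q)$ and $(l,b_0)=(l',b_0')=:e$.

The first two coordinates of $Z_e$ are $f(q)$ and $\zeta f(q\ee^{\ii\vartheta})$, where $f\in\mathcal P$ has coefficients $\eps_j=\one_{b_{jL}=b_0}-\one_{a_{jL}=b_0}$. The same holds for $Z'_e$, with some $\tilde f\in\mathcal P$. The quantity in Lemma \ref{lem:clock} is therefore $O(\eps)$. Hence either $f=\tilde f$ or $q^p\le\alpha^{-10}\lambda^R$. In both cases $|t-t'|=O(\alpha^{-10}\lambda^R)$, and so
\[
|Z-Z'|\le\alpha^{-7}\lambda^R .
\]

For any letter $e'$, the number $Z_{e'}^\circ-Z_{e'}'^\circ$ is a sum of powers $\lambda^s$ over a residue class modulo $L$, with integer coefficients in $[-2,2]$. A non-zero coefficient with $s<R$ would make its modulus at least $\lambda^R/2$. Thus, for $0\le s<R$, the functions $\one_{b_s}-\one_{a_s}$ and $\one_{b'_s}-\one_{a'_s}$ on $\mathcal A$ coincide. Since $b_s\ne a_s$, we get $a_s=a_s'$ and $b_s=b_s'$.

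The last coordinate of $Z_e-Z_e'$ is now $(1+O(q))(\theta(x)-\theta(x'))+O(\sqrt\alpha\,\lambda^R)$. Since $\lambda^R\le q^2$, we obtain $|\theta(x)-\theta(x')|<q/2$. Looking at the slot $l-r$ gives $a_{-r}=a'_{-r}$ for $1\le r\le L$. So the two types are equal, a contradiction.
\end{proof}

\subsection{A random projection}
Given linear maps $G_e:H\to\R^n$, one for each letter, define $G:\mathcal H\to\R^n$ by $GZ:=\sum_eG_eZ_e$, and set
\[
X:=GY,\qquad z:=GZ,\qquad\xi_e:=G_e(1,0,0),\qquad M_{l,b}:=\sum_{s\ge0}\lambda^sG_{l+s,b_s}B^s_{l,b}.
\]
Thus $X(x^b)=M_{l,b}T(x)$. We write $M^R_{l,b}$ for the sum over $s<R$, and $\E_b$ for the average over independent uniformly distributed digits $b_s$. For $s\in[\frac1{10},\frac9{10}]$ let
\[
\Gamma_s(\eta,\rho):=\Big(\Big(1-\frac\eta{1-s}\Big)^2-\frac{(k-1)\rho}{(1-s)^2}\Big)^{k/2}\qquad\text{for }|\eta|\le\alpha^{-1},\ 0\le\rho\le\alpha^{-2}.
\]
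We extend $\Gamma_s$ to $\R^2$ by composing it with the nearest point projection onto this rectangle. It is $O(1)$, and its Lipschitz constant in $(s,\eta,\rho)$ is $\lesssim1$.

\begin{lemma}\label{lem:random}
The maps $G_e$ can be chosen so that the following hold.
\begin{enumerate}
\item[(G1)] $\|G_e^TG_{e'}-\one_{e=e'}\,\mathrm{Id}\|\le n^{-1/4}$ for all letters $e,e'$.
\item[(G2)] Under the assumptions of Lemma \ref{lem:sep}, $|tz(x,b)-t'z(x',b')|\ge\alpha^{-22}\lambda^{1.2R}$.
\item[(G3)] Let $l\in\Z/L\Z$, $\tau\in H$ and $u\in\R^n$, with $|\tau|,|u|\le\alpha^3$ and $s:=\tau^\circ\in[\frac1{10},\frac9{10}]$. Put $w_b:=M_{l,b}\tau-u$. Then
\[
\Big|\E_b\,\Gamma_s\big(\xi_{l,b_0}\cdot w_b-s,\ |w_b|^2/n\big)-1-\frac{k(k-1)s^2}{2n(1-s)^2}\Big|\lesssim n^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take all the entries of all the $G_e$ to be independent centred Gaussians of variance $1/n$. We show that the three properties hold with probability close to $1$.

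(G1). Each entry of $G_e^TG_{e'}$ is within $n^{-1/3}$ of its mean, except with probability $2\exp(-cn^{1/3})$. The number of entries is polynomial in $n$, and $\dim H\lesssim1$. Note that (G1) implies
\begin{equation}\label{eq:norms}
\|G_e\|\le2,\qquad\|G\|\le m,\qquad\|M_{l,b}\|\lesssim1,\qquad\|M_{l,b}-M_{l,b}^R\|\lesssim\lambda^R .
\end{equation}

(G2). We follow the argument of Hunt and Kaloshin \cite{HK}. Let $\mathcal D$ be the set of all differences $tZ(x,b)-t'Z(x',b')$ with $t,t'\in[0,1]$. Up to an error $\lesssim\lambda^R$, a point $tZ(x,b)$ is determined by $l$, by the digits of index $|s|\le R$, and by $t$ and $\zeta$ to precision $\lambda^R$. Since $m^R=\lambda^{-\beta R}$, the set $\{\Delta\in\mathcal D:|\Delta|\ge2^{-j}\}$ contains, for each $j\ge1$, a $4^{-j}/(100m)$-net whose cardinality has logarithm $\lesssim j$.

For fixed $\Delta\ne0$, the probability that $|G\Delta|\le\eps|\Delta|$ is at most $(2\eps)^n$. Take $\eps=2^{-j/20}/10$, and sum over the nets and over $j$. With probability close to $1$ we get $|G\Delta|\ge2^{-1.05j}/20$ whenever $\Delta\in\mathcal D$ and $|\Delta|\ge2^{-j}$. Together with Lemma \ref{lem:sep}, this gives (G2).

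(G3). By \eqref{eq:norms} we may replace $M_{l,b}$ by $M^R_{l,b}$ with $R=\lceil\alpha^2\rceil$, since $\lambda^R\le\ee^{-\alpha}$. Fix $l,\tau,u$, and first take the expectation in $G$. Outside a set of $b$ of probability at most $R/m$, the digit $b_0$ does not recur before time $R$. Then $w_b=s\xi+w'$, where $\xi=\xi_{l,b_0}$, the vector $w'$ is independent of $\xi$, and $\E|w'|^4\lesssim1$. Let
\[
\eta:=\xi\cdot w_b-s=s(|\xi|^2-1)+\xi\cdot w',\qquad\rho:=|w_b|^2/n .
\]
Conditionally on $w'$ we have
\begin{gather*}
\E\eta=0,\qquad\E\eta^2=\frac{2s^2+|w'|^2}n,\qquad\E\rho=\frac{s^2+|w'|^2}n,\\
\E\eta^3=\frac{8s^3+6s|w'|^2}{n^2},\qquad\E\eta\rho=\frac{2s^3+2s|w'|^2}{n^2},\qquad\E(\eta^4+\rho^2)=O\Big(\frac{1+|w'|^4}{n^2}\Big).
\end{gather*}
By Taylor's formula there are coefficients $|c_i|\lesssim1$ such that
\[
\Big|\Gamma_s(\eta,\rho)-1-c_1\eta-\frac{k(k-1)}{2(1-s)^2}(\eta^2-\rho)-c_2\eta^3-c_3\eta\rho\Big|\lesssim\eta^4+\rho^2 .
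\]
This holds for all $\eta$ and all $\rho\ge0$, because $\eta^4+\rho^2\ge\alpha^{-4}$ outside the rectangle. As $\E(\eta^2-\rho)=s^2/n$, the expectation of $\E_b\Gamma_s$ satisfies the required bound.

Changing one map $G_e$ affects a proportion at most $R/m$ of the words $b$, so it changes $\E_b\Gamma_s$ by $O(R/m)$. McDiarmid's inequality \cite{McD} states that a function of $Q$ independent variables, each of which can change it by at most $\Delta$, deviates from its mean by more than $\eps$ with probability at most $2\exp(-2\eps^2/(Q\Delta^2))$. With $Q=Lm$ and $\eps=n^{-2}$, this probability is at most $2\exp(-n^2/\alpha^6)$. The admissible triples $(l,\tau,u)$ have an $n^{-2}$-net of cardinality $\exp(O(n\log n))$. Under (G1), the Lipschitz constant of $\E_b\Gamma_s$ in $(\tau,u)$ is $\lesssim1$. A union bound concludes the proof.
\end{proof}

We fix such maps $G_e$. Let $\Omega_0$ consist of the $x\in\Omega$ with $l=0$, $\zeta=1$ and $a_s=0$ for $s<0$. Let $\nu$ be the law of $X(x^b)$, which is the same for all $x\in\Omega_0$. Its support is $X(\Omega_0)$. For a continuous compactly supported function $\varphi$ on $\R^n$, set
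\[
S\varphi(x,t):=\E_b\big[\one_{b_0\ne a_0}\,\varphi(tz(x,b))\big],\qquad\cF\varphi(x,t):=\sum_{j\in\Z}(\lambda^jt)^\beta\,S\varphi(\sigma^jx,\lambda^jt).
\]
Note that $\cF\varphi(\sigma x,\lambda t)=\cF\varphi(x,t)$. Splitting according to the first index $j$ with $b_j\ne a_j$, and using $m^{-j}=\lambda^{j\beta}$, we get
\begin{equation}\label{eq:shells}
t^\beta\,\E_b\,\varphi(tz(x,b))=\sum_{j\ge0}(\lambda^jt)^\beta\,S\varphi(\sigma^jx,\lambda^jt).
\end{equation}
To obtain \eqref{eq:kernel} we shall make $\cF\varphi$ constant.

\section{An approximate kernel}\label{sec:approx}

Define the smooth convex function
\[
V(w):=\alpha^{-3}\log\sum_e\big(\exp(\alpha^3\xi_e\cdot w)+\exp(-\lambda\alpha^3\xi_e\cdot w)\big).
\]
With $V_0(w):=\max_e\max(\xi_e\cdot w,-\lambda\,\xi_e\cdot w)$ we have $0\le V_0\le V\le V_0+\alpha^{-2}$. Up to powers of $\alpha^3$, the directional derivatives of $V$ are cumulants of random variables bounded by $2$. Hence $|\nabla V|\le2$, and $|\nabla^jV|\lesssim1$ for $1\le j\le100$.

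By (G1), $\xi_e\cdot z=Z_e^\circ+O(\alpha^{-2})$. Suppose that $(x,b)$ is split, $s\ge\frac1{10}$ and $|w-sz(x,b)|\le\alpha^{-2}$. By \eqref{eq:lead}, the number $\xi_{l,b_0}\cdot w$ exceeds every other term in the maximum defining $V_0$ by at least $1/\alpha$. Therefore
\begin{equation}\label{eq:facet}
V(w)=\xi_{l,b_0}\cdot w+O(\ee^{-\alpha})=s\,(1+O(\alpha^{-2})).
\end{equation}

Let $\kappa:=(k-1)/n$ and $\mathcal O:=\{w:V(w)+\sqrt\kappa\,|w|<1\}$, a bounded convex neighbourhood of $0$. Put
\[
\varphi_0:=\big((1-V)^2-\kappa|w|^2\big)^{k/2}\quad\text{on }\mathcal O,\qquad\varphi_0:=0\quad\text{elsewhere}.
\]
This function is of class $C^{100}$, and
\begin{equation}\label{eq:derivs}
|\nabla^j\varphi_0(w)|\lesssim(1-V(w))_+^{k-200}\qquad\text{for }0\le j\le100,\ |w|\lesssim1 .
\end{equation}

\begin{lemma}[Concavity]\label{lem:concave}
The function $\varphi_0^{1/k}$ is concave on $\mathcal O$. At points where $V\le\frac34$ and $|w|\lesssim1$, we have $-\partial_v^2\varphi_0^{1/k}\gtrsim1/n$ for every unit vector $v$.
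\end{lemma}

\begin{proof}
Concavity follows from the convexity of
\begin{equation}\label{eq:K0}
K_0:=\big\{(w,y)\in\R^n\times\R^k:\ V(w)+\sqrt{\kappa|w|^2+|y|^2}\le1\big\}=\{w\in\overline{\mathcal O},\ |y|^k\le\varphi_0(w)\}.
\end{equation}
Let $f:=\varphi_0^{1/k}$ and $v':=(1-V)v+(\partial_vV)w$. Differentiating $f^2=(1-V)^2-\kappa|w|^2$ twice and using $\partial_v^2V\ge0$, we get
\[
f^3\,\partial_v^2f\le-\kappa|v'|^2+\kappa^2|w|^2 .
\]
We have $\nabla V\cdot v'=(1-V+\nabla V\cdot w)\,\partial_vV$, and by convexity the first factor is at least $1-V(0)\ge\frac12$. Hence $|\partial_vV|\le4|v'|$, and so $\frac14\le1-V\le(1+4|w|)|v'|$. Thus $|v'|\gtrsim1$, which proves the claim.
\end{proof}

Let $J\ge2$ be a sufficiently large absolute integer, and put
\[
D:=JL,\qquad\delta:=\lambda^D=q^J,\qquad P(x,t):=\big(tT(x),\,tX(x)\big)\in H\times\R^n .
\]
In this section and the next, the constants in $\lesssim$ do not depend on $J$.

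\begin{proposition}\label{prop:approx}
There is $c>0$ with the following property. For every cell $\cC$ of depth $D$ there is a $C^{100}$ function $F_\cC$ on $\{(\tau,u)\in H\times\R^n:\tau^\circ>0\}$ such that, for all $x\in\cC$ and $t\in[\frac13,\frac23]$,
\begin{enumerate}
\item[(i)] $F_\cC(P(x,t))=\cF\varphi_0(x,t)$;
\item[(ii)] on the ball of radius $\delta$ about $P(x,t)$, the $C^3$ norm of $F_\cC-c$ is $\lesssim\delta^{-3}\,4^{-k}n^{-1.9}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Starting from $(\tau_0,u_0)=(\tau,u)$, define $(\tau_j,u_j)$ for $|j|\le L$ by the invertible recursion
\[
\tau_{j+1}=\lambda B_{l+j,a_j}\tau_j,\qquad u_{j+1}=u_j-G_{l+j,a_j}\tau_j .
\]
These are linear functions of $(\tau,u)$, of norm $\lesssim1$, which depend only on $\cC$. At $P(x,t)$ they take the value $P(\sigma^jx,\lambda^jt)$. Put $s_j:=\tau_j^\circ=\lambda^j\tau^\circ$ and $w_{j,b}:=M_{l+j,b}\tau_j-u_j$, and define
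\[
F_\cC(\tau,u):=\sum_{j=-L}^{L-1}s_j^\beta\,\E_b\big[\one_{b_0\ne a_j}\,\varphi_0(w_{j,b})\big]+s_L^\beta\,\E_b\,\varphi_0(w_{L,b}).
\]
By \eqref{eq:facet}, the terms of $\cF\varphi_0(x,t)$ with $j<-L$ vanish. By \eqref{eq:shells}, those with $j\ge L$ add up to the last term above. This proves (i).

On the ball of radius $2\delta$ about $P(x,t)$ we have $|w_{j,b}-s_jz(\sigma^jx,b)|\lesssim\delta$. So, for $J$ large, \eqref{eq:facet} applies whenever $s_j\ge\frac1{10}$ and $b_0\neq a_j$. By \eqref{eq:derivs}, the $j$-th term and its derivatives up to order $100$ are $\lesssim s_j^\beta(1-s_j)^k\le4^{-k}$ if $s_j\in[\frac1{10},\frac9{10}]$, and are $\lesssim9^{-k}$ otherwise. Thus $\|F_\cC\|_{C^{100}}\lesssim4^{-k}$ on this ball.

Suppose that $s=s_j\in[\frac1{10},\frac9{10}]$ and $b_0\ne a_j$, and let $w=w_{j,b}$. By \eqref{eq:facet},
\[
\varphi_0(w)=(1-s)^k\,\Gamma_s\big(\xi_{l+j,b_0}\cdot w-s+O(\ee^{-\alpha}),\ |w|^2/n\big).
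\]
The event $b_0=a_j$ has probability $1/m$. Let $h(s):=(1-s)_+^k$ and $\Phi(s):=s^\beta\big(h(s)+s^2h''(s)/(2n)\big)$. Property (G3) gives
\[
\Big|F_\cC(\tau,u)-\sum_{j\in\Z}\Phi(\lambda^j\tau^\circ)\Big|\lesssim4^{-k}n^{-2}.
\]

Let $\ell:=\log(1/\lambda)$ and $z_r:=\beta+2\pi\ii r/\ell$, and let $\mathrm B$ be Euler's beta function. By Poisson summation,
\[
\sum_{j\in\Z}\Phi(\lambda^jt)=\frac1\ell\sum_{r\in\Z}t^{-2\pi\ii r/\ell}\Big(1+\frac{z_r(z_r+1)}{2n}\Big)\mathrm B(z_r,k+1).
\]
Let $c>0$ be the term with $r=0$. Since $\mathrm B(z,k+1)=k!/\prod_{i=0}^k(z+i)$ and $\ell\le\alpha^{-2/3}$, we have
\[
|\mathrm B(z_r,k+1)|\le\mathrm B(\beta,k+1)\,(1+r^2\alpha^{-2/3})^{-k/2},\qquad\mathrm B(\beta,k+1)\lesssim4^{-k}.
\]
The terms with $r\ne0$ therefore contribute $\lesssim4^{-k}\exp(-\alpha^{1/4})$. Hence $|F_\cC-c|\lesssim4^{-k}n^{-2}$ on the ball of radius $2\delta$.

Finally, a function $g$ on $[-\eps,\eps]$ satisfies $|g^{(j)}(0)|=O(\eps^{-j}\sup|g|+\eps^{100-j}\sup|g^{(100)}|)$ for $j\le3$. Applying this along segments, with $\eps=\delta n^{-1/50}$, gives (ii).
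\end{proof}

\section{Correcting the error}\label{sec:correct}

We now construct a right inverse of $S$. For a cell $\cC$ of depth $iD$, let $U_\cC$ be the open $\delta^i$-neighbourhood of $\{P(x,t):x\in\cC,\ 0\le t\le1\}$.

\begin{proposition}\label{prop:solve}
Let $I\subset[0.4,0.6]$ be a compact interval. For each cell $\cC$ of depth $D$, let $g_\cC\in C^3(H\times\R^n)$ satisfy $\|g_\cC\|_{C^3(U_\cC)}\le1$ and vanish when $\tau^\circ\notin I$. Then there is $\psi\in C^2(\R^n)$ such that
\[
S\psi(x,t)=g_\cC(P(x,t))\quad\text{for all $\cC$, $x\in\cC$ and $t>0$},\qquad\|\psi\|_{C^2}\lesssim\delta^{-10}\sqrt n .
\]
Moreover, $\psi$ is supported within distance $\alpha^{-2}$ of $\{tz(x,b):t\in I,\ (x,b)\text{ split}\}$.
\end{proposition}

\begin{proof}
We define by induction functions $g_\cC$ for the cells of every depth $iD$; these are the successive errors. We also define intervals $I=I_1\subset I_2\subset\cdots$ such that $g_\cC=0$ on $U_\cC\cap\{\tau^\circ\notin I_i\}$. Let $E_j(i)$ be the largest of the norms $\|g_\cC\|_{C^j(U_\cC)}$ at depth $iD$.

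Fix a cell $\cC$ of depth $R=(i+1)D$. Let $\cC^-\supset\cC$ be the cell of depth $iD$, and let $g:=g_{\cC^-}$. We use the coordinates $(\tau,v)$, where $v:=u-M^R_{l,a}\tau$. This change of variables and its inverse have norm $\lesssim1$, and $|v|\lesssim\delta^{i+1}$ on $U_\cC$.

\smallskip
\emph{Step 1: three words.} Take three words $\bb^1,\bb^2,\bb^3$ with distinct first digits, such that the types $(\cC,\bb^r)$ are good. Put $Z_r:=M^R_{l,\bb^r}-M^R_{l,a}$. By (G1),
\[
G_{l,b_0^r}^TZ_{r'}=\one_{r=r'}\,\mathrm{Id}+O(q\sqrt\alpha).
\]
Inverting this $3\times3$ block matrix, we obtain linear maps $\Lambda_r:\R^n\to H$ of norm $O(1)$ with $\Lambda_rZ_{r'}=\one_{r=r'}\,\mathrm{Id}$. For $\mathsf Y\subset\{1,2,3\}$ define
\[
Q_r(\tau,v):=(\Lambda_rv,\ Z_r\Lambda_rv),\qquad\Pi_{\mathsf Y}:=\mathrm{Id}-\sum_{r\in\mathsf Y}Q_r,\qquad\Xi_rw:=(\Lambda_rw,\ Z_r\Lambda_rw-w).
\]
Then $Q_rQ_{r'}=\one_{r=r'}Q_r$ and $\Xi_r(Z_r\tau-v)=\Pi_{\{r\}}(\tau,v)$. Hence
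\begin{equation}\label{eq:factor}
\Pi_{\mathsf Y}\,\Xi_r(Z_r\tau-v)=\Pi_{\mathsf Y}(\tau,v)\qquad\text{for }r\in\mathsf Y .
\end{equation}
Define functions on $\R^n$ by
\[
\Psi_r(w):=-\sum_{\mathsf Y:\ \min\mathsf Y=r}(-1)^{|\mathsf Y|}\,g(\Pi_{\mathsf Y}\,\Xi_rw).
\]

Let $b^r$ be any infinite continuation of $\bb^r$. We have $M_{l,b^r}\tau-u=Z_r\tau-v+(M_{l,b^r}-M^R_{l,b^r})\tau$. So \eqref{eq:factor} and \eqref{eq:norms} give
\begin{equation}\label{eq:newerror}
g-\sum_{r=1}^3\Psi_r(M_{l,b^r}\tau-u)=\sum_{\mathsf Y}(-1)^{|\mathsf Y|}\,g\circ\widetilde\Pi_{\mathsf Y},
\end{equation}
where the maps $\widetilde\Pi_{\mathsf Y}$ are linear and $\|\widetilde\Pi_{\mathsf Y}-\Pi_{\mathsf Y}\|\lesssim\delta^{i+1}$. These maps move each point of $U_\cC$ by $\lesssim\delta^{i+1}$. For $J$ large, the point and its images lie in a common ball contained in $U_{\cC^-}$.

Let $j\le2$. Up to an error $\lesssim\delta^{i+1}E_{j+1}(i)$, the $j$-th derivative of \eqref{eq:newerror} at a point $\mathbf p\in U_\cC$, in a unit direction $\mathbf v$, is
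\[
\sum_{\mathsf Y}(-1)^{|\mathsf Y|}\,\nabla^jg(\mathbf p)\big[\Pi_{\mathsf Y}\mathbf v,\dots,\Pi_{\mathsf Y}\mathbf v\big].
\]
This is a third order difference, with increments $-Q_r\mathbf v$, of a polynomial of degree at most $2$. It is therefore zero.

\smallskip
\emph{Step 2: the new error.} Let $g_\cC$ be the average of \eqref{eq:newerror} over all admissible triples $(\bb^1,\bb^2,\bb^3)$ and over uniformly distributed continuations. By Step 1 there is $\Theta\lesssim1$, independent of $i$, such that
\[
E_3(i+1)\le\Theta E_3(i),\qquad E_j(i+1)\le\Theta\,\delta^{i+1}E_{j+1}(i)\quad(j=0,1,2).
\]
We may take for $I_{i+1}$ the closed $\Theta\delta^{i+1}$-neighbourhood of $I_i$. For $J$ large, all the $I_i$ lie within distance $\delta$ of $I$. By induction,
\begin{equation}\label{eq:decay}
E_j(i)\le\Theta^i\,\delta^{(3-j)(i-2)}\qquad(0\le j\le3).
\end{equation}

Each $\bb^r$ is uniformly distributed among the good words, and these have total probability $(1-1/m)^R\ge\lambda^{R/10}$. For a good word $\bb$ put
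\[
\Psi_{\cC,\bb}:=(1-1/m)^{-R}\sum_{r=1}^3\E\big[\Psi_r\mid\bb^r=\bb\big],
\]
and put $\Psi_{\cC,\bb}:=0$ for the other words. Writing $\bb$ for the first $R$ digits of $b$, we get
\begin{equation}\label{eq:step}
\E_b\,\Psi_{\cC,\bb}(tz(x,b))=(g_{\cC^-}-g_\cC)(P(x,t))\qquad\text{for }x\in\cC .
\end{equation}

\smallskip
\emph{Step 3: gluing.} For a good type $(\cC,\bb)$, let $W_{\cC,\bb}$ be the set of points $tz(x,b)$ with $(x,b)$ of this type and $t\in I_{i+1}$. Let $\varrho:=\alpha^{-22}\delta^{1.2(i+1)}$. Convolve $\dist(\cdot,W_{\cC,\bb})$ with a Gaussian of covariance $(\varrho/30)^2\,\mathrm{Id}/n$. The result is within $\varrho/30$ of the distance function. Its gradient is at most $1$ and its Hessian is at most $30\sqrt n/\varrho$. Composing it with a function of one variable, we obtain a smooth cutoff $\chi_{\cC,\bb}$ with values in $[0,1]$, equal to $1$ on $W_{\cC,\bb}$ and supported within distance $\varrho/3$ of it, such that
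\[
|\nabla\chi_{\cC,\bb}|=O(1/\varrho),\qquad|\nabla^2\chi_{\cC,\bb}|=O(\sqrt n/\varrho^2).
\]
Let $\psi_{i+1}:=\sum\chi_{\cC,\bb}\Psi_{\cC,\bb}$, the sum being over all good types of depth $R$. By (G2), the summands have disjoint supports.

Let $(x,b)$ be a split pair of type $(\cC,\bb)$, and let $t\in(0,1]$. By (G2), the cutoffs of all other types vanish at $tz(x,b)$. If the type is good, then either $t\in I_{i+1}$ and its own cutoff equals $1$ there, or $t\notin I_{i+1}$ and $\Psi_{\cC,\bb}$ vanishes there. In all cases $\psi_{i+1}(tz(x,b))=\Psi_{\cC,\bb}(tz(x,b))$. So \eqref{eq:step} becomes
\begin{equation}\label{eq:telescope}
S\psi_{i+1}(x,t)=(g_{\cC^-}-g_\cC)(P(x,t))\qquad\text{for }x\in\cC,\ 0<t\le1 .
\end{equation}

A point of $\supp\chi_{\cC,\bb}$ has the form $(M^R_{l,\bb}-M^R_{l,a})\,tT(x)-v$, with $x\in\cC$ and $|v|\lesssim\delta^{i+1}$. By \eqref{eq:factor}, near such a point $\Psi_{\cC,\bb}$ only involves values of $g$ on $U_{\cC^-}$. Using \eqref{eq:decay} we obtain
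\[
\|\psi_{i+1}\|_{C^2}\lesssim\sqrt n\ \delta^{-(i+1)/10}\sum_{j=0}^2\varrho^{\,j-2}E_j(i)\lesssim\sqrt n\ \delta^{-10}\big(\Theta\sqrt\delta\big)^i .
\]
For $J$ large, $\Theta\sqrt\delta\le\frac12$. Then $\psi:=\sum_{i\ge1}\psi_{i+1}$ converges in $C^2$, and it has the stated norm and support. For $t\le1$, the required identity follows by summing \eqref{eq:telescope}, since $E_0(i)\to0$. For $t>1$ both of its sides vanish. Indeed, by \eqref{eq:facet} we have $V\le0.7$ on $\supp\psi$, whereas $V(tz(x,b))\ge0.9$ for split pairs.
\end{proof}

\section{Failure of Marstrand's theorem in high dimension}\label{sec:final}

We now prove Theorem \ref{thm:counter}. Fix $J$ so that Propositions \ref{prop:approx} and \ref{prop:solve} hold. This choice does not depend on $A$, so from now on $\delta^{-1}\lesssim1$.

\begin{enumerate}
\item[(i)] \textbf{The exact kernel.} Choose a smooth function $\chi$, supported in $[\lambda/2,1/(2\lambda)]$, with $\sum_{j\in\Z}\chi(\lambda^jt)=1$ for all $t>0$ and $\|\chi\|_{C^3}\lesssim1$. Write it as a sum of at most $\alpha$ functions $\chi_r$ of $C^3$ norm $\lesssim1$, each supported in an interval of length $1/\alpha$ centred at a point $t_r$ with $|t_r-\frac12|\le\alpha^{-2/3}$. Then $(4t_r(1-t_r))^k\ge\frac12$. By Proposition \ref{prop:approx}, the functions
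\[
\chi_r(\tau^\circ)\,(\tau^\circ)^{-\beta}\,(c-F_\cC(\tau,u))
\]
have $C^3(U_\cC)$ norm $\lesssim t_r^{-\beta}4^{-k}n^{-1.9}\lesssim(1-t_r)^kn^{-1.9}$. Proposition \ref{prop:solve} gives functions $\psi^r$ with
\[
S\psi^r(x,t)=\chi_r(t)\,t^{-\beta}\big(c-\cF\varphi_0(x,t)\big),\qquad\|\psi^r\|_{C^2}\lesssim(1-t_r)^kn^{-1.4}.
\]
Let $\psi:=\sum_r\psi^r$ and $\varphi:=\varphi_0+\psi$. Since $\cF\varphi_0$ is invariant under $(x,t)\mapsto(\sigma x,\lambda t)$, we get $\cF\psi=c-\cF\varphi_0$. That is, $\cF\varphi\equiv c$.

\item[(ii)] \textbf{Convexity.} On $\supp\psi^r$ we have $|w|\lesssim1$ and, by \eqref{eq:facet}, $V=t_r+O(1/\alpha)$. So on this set $\varphi_0\gtrsim(1-t_r)^k$, and the first two derivatives of $\log\varphi_0$ are $\lesssim1$. Hence $\psi$ has compact support in $\mathcal O$, and $\|\psi/\varphi_0\|_{C^2}\lesssim n^{-1.4}$. It follows that $\varphi>0$ on $\mathcal O$ and
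\[
\|\varphi^{1/k}-\varphi_0^{1/k}\|_{C^2}\lesssim n^{-1.4}.
\]
Fix $A$ large enough for this and for all the preceding estimates. By Lemma \ref{lem:concave}, $\varphi^{1/k}$ has negative definite Hessian on $\supp\psi$. Elsewhere it agrees with $\varphi_0^{1/k}$. Thus $\varphi^{1/k}$ is concave on $\mathcal O$, and
\[
K:=\{(w,y)\in\overline{\mathcal O}\times\R^k:\ |y|^k\le\varphi(w)\}
\]
is a convex body in $\R^d$, where $d=n+k\le\alpha^{A+1}$.

\item[(iii)] \textbf{The shape of $K$.} Away from the origin, the function defining $K_0$ in \eqref{eq:K0} is smooth, and its Hessian can degenerate only in the radial direction. That direction is transversal to $\partial K_0$, so $\partial K_0$ is smooth with positive curvature. The boundary of $K$ differs from it only above $\supp\psi$. There it is given by $|y|=\varphi^{1/k}(w)$, where the right-hand side is a positive $C^2$ function with negative definite Hessian. So $\partial K$ is $C^2$ with positive curvature.

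The positively homogeneous function $N_0(w,y):=V_0(w)+\sqrt{\kappa|w|^2+|y|^2}$ equals $1+O(\alpha^{-2})$ on $\partial K$, and $N_0(-w,-y)\le N_0(w,y)/\lambda$. Therefore $-K\subset(1+\alpha^{-1/2})K$.

\item[(iv)] \textbf{The measure.} By \eqref{eq:facet}, $S\varphi(x,t)=0$ for $t\ge2$. For such $t$, the right-hand side of \eqref{eq:shells} is thus $\cF\varphi(x,t)=c$. Taking $x\in\Omega_0$ gives \eqref{eq:kernel}.

Let $v_k$ be the volume of the unit ball of $\R^k$, and let $\mu_0:=(cv_k)^{-1}\,\nu\times\mathcal L^k$. For $(x,y)\in\supp\mu_0$ and $0<r\le\frac12$, Fubini's theorem gives
\[
\mu_0\big((x,y)+rK\big)=c^{-1}r^k\int\varphi\Big(\frac{x'-x}r\Big)\,d\nu(x')=r^{k+\beta}=r^\alpha .
\]
In particular $\mu_0$ satisfies \eqref{eq:density}. Lemma \ref{lem:tangent}(ii) now provides a measure $\mu$ for which the same identity holds at all radii. This proves Theorem \ref{thm:counter}.\qed
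\end{enumerate}

\end{document}
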